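\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Mb}{\overline{\operatorname{M}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\gL}{\mathfrak{gl}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Conf}{\operatorname{Conf}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
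\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Torelli theorem for conformal blocks]{A Torelli theorem for conformal blocks and birational models of $\Mb_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the morphism given by a nonzero conformal blocks divisor of type A on $\Mb_{0,n}$ is a forgetful map to some $\Mb_{0,S}$, followed by a morphism that separates points and tangent vectors of $\M_{0,S}$. There is no restriction on rank, level or weights. It follows that the point separation conjecture of Gibney, Jensen, Moon and Swinarski holds exactly for the divisors that are not pulled back from fewer points. We also determine all curves contracted by type A divisors. In the other Lie types, we prove the main theorem after scaling the level and weights.
\end{abstract}

\maketitle

\section*{Introduction}

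A simple complex Lie algebra $\g$, a positive integer $\ell$, and dominant integral weights $\vec\lambda=(\lambda_1,\dots,\lambda_n)$ of level at most $\ell$ determine a vector bundle of conformal blocks $\VV=\VV(\g,\ell,\vec\lambda)$ on $\Mb_{0,n}$ \cite{TUY}. Its dual is a subbundle of the trivial bundle with fiber $A=(V_{\lambda_1}^*\otimes\cdots\otimes V_{\lambda_n}^*)^{\g}$ \cite[Lemma 2.5]{Fak}. One obtains a morphism
\[
\varphi:\Mb_{0,n}\longrightarrow \operatorname{Gr}(\operatorname{rk}\VV,A)
\]
and a base point free divisor $\DD=c_1(\VV)=\varphi^*\mathcal{O}(1)$. The class of $\DD$ can be computed by Fakhruddin's formulas \cite{Fak}, but they do not reveal the fibers of $\varphi$.

Gibney, Jensen, Moon and Swinarski conjectured that in type A, a nonzero $\DD$ with nonzero weights separates the points of $\M_{0,n}$, and so defines a compactification of it \cite[Conjecture 5.6]{GJMS}. They explained how this would lead to a combinatorial description of all type A conformal blocks morphisms. The evidence came from divisors whose models are GIT quotients: those for $\sL_2$ at Fakhruddin's critical level \cite{Fak}, those of level one \cite{Gia,GG}, and the family $\DD(\sL_2,\ell,\omega_1^n)$ \cite{GJMS}. Belkale, Gibney and Mukhopadhyay later found counterexamples, which are pulled back from $\Mb_{0,n-1}$ although none of their weights is zero \cite[\S 2.4]{BGM}.

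We prove that pullbacks are the only counterexamples. Let $n\ge 4$, let $\pi_i$ be the map forgetting the $i$-th point, and let $\pi_S:\Mb_{0,n}\to\Mb_{0,S}$ forget the points outside $S$. The \emph{support} of $\DD$ is the set
\[
S(\DD)=\{i : \DD \text{ has positive degree on the fibers of }\pi_i\},
\]
which can be read off from the class of $\DD$.

\begin{thmintro}\label{main}
Let $\DD=\DD(\sL_r,\ell,\vec\lambda)$ be nonzero, with support $S$. Then $|S|\ge 4$ and $\varphi=\varphi_S\circ\pi_S$, where $\varphi_S:\Mb_{0,S}\to\operatorname{Gr}(\operatorname{rk}\VV,A)$ is a morphism whose restriction to $\M_{0,S}$ is injective and has injective differential at every point.
\end{thmintro}

This is a Torelli theorem: the position of the conformal blocks inside the classical invariants determines the $S$-pointed curve. After recalling the necessary background in \S\ref{background}, we:
\begin{enumerate}
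\item prove a quadratic identity for type A theta functions (Theorem \ref{identity});
\item use it to recover the marked points from the conformal blocks (\S\ref{interior});
\item draw conclusions about models and contracted curves (\S\ref{models});
\item extend Theorem \ref{main} to all Lie types after scaling (Theorem \ref{alltypes}).
\end{enumerate}
Here is some more detail on each of these.

\subsection{A quadratic identity}
By rank-level duality \cite{NT,Oud}, the conformal blocks for $\sL_r$ at level $\ell$ are spanned by explicit determinants $\theta$. We show that the Gaudin operators $H_i$ satisfy $H_i(\theta^{-r/\ell})=(q_i/\theta^2)\,\theta^{-r/\ell}$, where $q_i$ is a quadratic expression in conformal blocks \emph{of the same level and weights}. Formally, $\theta^{-r/\ell}$ has level $-r$, which is the level naturally attached to the Gaudin model \cite{FFR}. The computation is a finite-dimensional form of Wick's theorem for the free fermions of \cite{NT}, and its outcome resembles the duality of Gaudin Hamiltonians in \cite{MTV}.

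\subsection{Recovering the marked points}
Conformal blocks are singled out by their growth along certain unipotent translations. A negative power of a polynomial decays in every direction in which the polynomial is not constant. This lets us cancel derivatives from the identity, and turns second order equations for $\theta^{-r/\ell}$ into first order equations that hold for all conformal blocks.

\subsection{Models and contracted curves}
The model of a nonzero type A divisor is always a compactification of $\M_{0,S}$, and the conjecture of \cite{GJMS} holds as originally stated when the weights are all equal (Corollary \ref{conj}). The contracted curves admit a combinatorial description (Corollary \ref{strata}). In particular, a sum of type A divisors is ample as soon as it is positive on all F-curves (Corollary \ref{ample}). For arbitrary divisors this criterion is the F-conjecture, to which a counterexample has recently been announced \cite{F}.

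\subsection{Generalizations}
For any $\g$, the conclusion of Theorem \ref{main} holds for $\DD(\g,N\ell,N\vec\lambda)$ when $N$ is sufficiently divisible and this divisor is nonzero. Outside type A we do not know whether one can take $N=1$. We also do not address which of the resulting compactifications are Veronese quotients.

\section{Background on conformal blocks}\label{background}

We recall the description of conformal blocks as invariant functions (\S\ref{spaces}), and compute how the Gaudin operators behave under translation (\S\ref{gaudin}). We work over $\CC$. For $u\in\CC^n$ we write $u_{ij}=u_i-u_j$, and $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\CC^n$.

\subsection{The spaces $W(z)$}\label{spaces}
Let $G$ be the simply connected group with Lie algebra $\g$, and let $(e,h,f)$ be an $\sL_2$-triple for the highest root. Normalize the invariant form by $(h,h)=2$, so that $(e,f)=1$. Let $\hv$ be the dual Coxeter number, which is $r$ for $\sL_r$, and put $\kappa=\ell+\hv$.

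Identify $V_\lambda^*$ with the space of functions $g\mapsto\langle\xi,gv_\lambda\rangle$ on $G$, where $v_\lambda$ is a highest weight vector. Then $A\subset\CC[G^n]$. For $X\in\g$, let $X^{(i)}$ be the derivation of $\CC[G^n]$ generated by $g_i\mapsto\exp(-tX)g_i$. We call a function \emph{invariant} if it is killed by $\sum_iX^{(i)}$ for all $X$. Set
\[
e_i=e^{(i)},\qquad e(u)=\sum_iu_ie_i,\qquad \tau(u)=\exp e(u)\qquad(u\in\CC^n).
\]
The $e(u)$ are commuting locally nilpotent derivations, and $\tau(u)$ is a translation.

Let $\Conf_n\subset\CC^n$ be the set of tuples of distinct points. By \cite[Proposition 4.1]{Bea} and \cite{FSV}, the dual of the fiber of $\VV$ at $z\in\Conf_n$ is
\[
W(z)=\{w\in A: e(z)^{\ell+1}w=0\}=\{w\in A:\deg_T\tau(Tz)w\le\ell\}.
\]
These spaces form a subbundle $\cW$ of $A\times\Conf_n$, and $\varphi([z])=W(z)$. A local section $w$ of $\cW$ satisfies
\begin{equation}\label{diff}
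e(z)^{\ell+1}\,\partial w/\partial z_i=-(\ell+1)\,e_i\,e(z)^\ell w .
\end{equation}
So the kernel of the differential of $z\mapsto W(z)$ is
\[
K(z)=\{u\in\CC^n: e(u)\,e(z)^\ell\, W(z)=0\}.
\]
Since $W(z)$ depends only on $[z]\in\M_{0,n}$, this kernel contains $(q(z_1),\dots,q(z_n))$ for every polynomial $q$ of degree at most $2$.

\subsection{The Gaudin operators}\label{gaudin}
For dual bases $X_a$, $X^a$ of $\g$ and $i\neq j$, let
\[
\Omega_{ij}=\sum_aX_a^{(i)}X^{a\,(j)},\qquad B_{ij}=[e_i,\Omega_{ij}],\qquad H_i=\sum_{j\ne i}\frac{\Omega_{ij}}{z_{ij}} .
\]
As $e_i+e_j$ commutes with $\Omega_{ij}$, and $[e,[e,X]]=-2(e,X)e$ for all $X\in\g$, we have
\begin{equation}\label{comm}
[e(u),\Omega_{ij}]=u_{ij}B_{ij},\qquad [e(u),B_{ij}]=-2u_{ij}e_ie_j .
\end{equation}
The next lemma is a version of the standard computation behind the Knizhnik--Zamolodchikov connection (cf.\ \cite{FSV}). We need it for functions that are not polynomial.

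\begin{lemma}\label{translate}
Let $\Phi$ be an invariant holomorphic function on an open subset of $G^n$. Put $y=Tz+\eta$, with $T\in\CC$ and $\eta\in\CC^n$, and let $\hP=\tau(y)\Phi$. Then
\begin{align}
\tau(y)\Omega_{ij}\Phi&=\bigl(\Omega_{ij}+y_{ij}B_{ij}-y_{ij}^2e_ie_j\bigr)\hP,\label{tOmega}\\
\tau(y)H_i\Phi&=\sum_{j\ne i}\frac{\Omega_{ij}+\eta_{ij}B_{ij}-\eta_{ij}^2e_ie_j}{z_{ij}}\,\hP-Te_i\bigl(T\partial_T+\hv\bigr)\hP,\label{tH}
\end{align}
where $\partial_T$ is taken with $\eta$ fixed.
\end{lemma}

\begin{proof}
Formula \eqref{tOmega} follows from \eqref{comm}. It suffices to prove \eqref{tH} for $\eta=0$, since one can then apply $\tau(\eta)$ and use \eqref{comm} again.

Grade $\g$ by the eigenvalues of $\operatorname{ad}h$. The operator $B_{ij}$ is the action of the tensor
\[
\sum_a[e,X_a]\otimes X^a\ \in\ h\otimes e-e\otimes h+\g_1\otimes\g_1 .
\]
This tensor is antisymmetric, so its image in the enveloping algebra is $\frac12\sum_a[[e,X_a],X^a]=\hv e$. Acting diagonally, $e$ and $\g_1$ kill $\hP$, and $h$ sends it to $2e(y)\hP=2T\partial_T\hP$. Therefore
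\[
\sum_{j\ne i}B_{ij}\hP=-e_i(2T\partial_T+\hv)\hP,\qquad \sum_{j\ne i}z_{ij}e_ie_j\hP=-e_i\partial_T\hP .
\]
Now divide \eqref{tOmega} by $z_{ij}$ and sum over $j$.
\end{proof}

For $w\in A$ and $\eta=0$, the coefficient of $T^{k+1}$ in \eqref{tH} gives
\begin{equation}\label{coeff}
e(z)^{k+1}H_iw=H_i\,e(z)^{k+1}w-(k+1)(k+\hv)\,e_i\,e(z)^kw .
\end{equation}
Taking $k=\ell$ and using \eqref{diff}, we recover the fact that the Knizhnik--Zamolodchikov operators $\kappa\,\partial/\partial z_i-H_i$ preserve $\cW$. We also see that $H_iW(z)\subset W(z)$ whenever $\varepsilon_i\in K(z)$.

\section{A quadratic identity for theta functions}\label{quadratic}

For a function $w$ on $G^n$, let $\sigma_i(w)=\sum_{j\ne i}z_{ij}^{-1}\sum_a(X_a^{(i)}w)(X^{a\,(j)}w)$, and define
\begin{equation}\label{Qdef}
Q_i(w)=\ell\, wH_iw-\kappa\,\sigma_i(w)=(\ell+\kappa)\,wH_iw-\tfrac{\kappa}{2}H_i(w^2).
\end{equation}
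Throughout the paper $s=-\hv/\ell$. By the chain rule,
\begin{equation}\label{power}
H_i(w^s)=\frac{s}{\ell}\,\frac{Q_i(w)}{w^2}\,w^s .
\end{equation}

\begin{definition}\label{Q}
We say that \emph{property (Q)} holds at $z\in\Conf_n$ if there is a morphism from an irreducible variety $Y$ to $W(z)$ such that:
\begin{enumerate}
\item the image of $Y$ spans $W(z)$;
\item each element of the image extends to a section $w$ of $\cW$ near $z$ for which every $Q_i(w)$ is a finite sum of products $w_1w_2$ of sections of $\cW$ near $z$.
\end{enumerate}
\end{definition}

The goal of this section is the following statement.

\begin{proposition}\label{typeA}
If $\g=\sL_r$, then property (Q) holds at every $z\in\Conf_n$.
\end{proposition}

\subsection{A spanning set of determinants}
We may assume $A\ne0$. Represent each $\lambda_i$ by a Young diagram with at most $r$ rows and $\ell$ columns. Then $r$ divides $\sum|\lambda_i|$. Add a point $z_0$, distinct from the others, and a rectangular diagram $\lambda_0$ with $r$ rows and between $1$ and $\ell$ columns, chosen so that $\sum_{i=0}^n|\lambda_i|=r\ell d$ for an integer $d\ge1$. As a weight of $\sL_r$, the diagram $\lambda_0$ is zero.

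Let $V=\CC^r\otimes\CC^\ell$, with standard basis $v_a\otimes v_b'$. Given $g_i\in\operatorname{GL}_r$ and $g_i'\in\operatorname{GL}_\ell$ for $0\le i\le n$, let $U_i\subset V$ be the subspace with basis $g_iv_a\otimes g_i'v_b'$, where $(a,b)$ runs over the boxes of $\lambda_i$. Let $\theta=\theta(z,g,g')$ be the determinant, in these bases, of
\[
M:\bigoplus_{i=0}^nU_i\longrightarrow V^{\oplus d},\qquad (u_i)\longmapsto\Bigl(\sum_iz_i^mu_i\Bigr)_{0\le m<d}.
\]
It depends on $g_0$ only through a power of $\det g_0$. Fixing $g_0=1$ and $g'$, we obtain a function $\theta_{g'}$ on $\operatorname{SL}_r^n$.

\begin{lemma}\label{span}
The functions $\theta_{g'}$, for $g'\in\operatorname{GL}_\ell^{n+1}$, lie in $W(z)$ and span it.
\end{lemma}

\begin{proof}
The function $\theta_{g'}$ is invariant, and multiplying $g_i$ on the right by an upper triangular matrix scales it by the character $\lambda_i$. So it lies in $A$. Write $M_m(u)=\sum_iz_i^mu_i$. The translation $g_i\mapsto(1-Tz_ie)g_i$ replaces each block $M_m$ of $M$ by $M_m-TeM_{m+1}$. Since $e^2=0$, row operations remove $T$ from all blocks but the last. As $e$ has rank $\ell$ on $V$, the determinant has degree at most $\ell$ in $T$. Thus $\theta_{g'}\in W(z)$.

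For the spanning statement we use rank-level duality \cite{NT}, in the geometric form that is the main theorem of \cite{Oud}. Consider the stack of parabolic $\operatorname{SL}_r$-bundles on $(\PP^1,z_0,\dots,z_n)$ of type $(\lambda_i)$, and the stack of parabolic bundles of rank $\ell$ and degree $0$ of the transposed type. On their product there is a canonical section of the determinant of cohomology of the parabolic tensor product twisted by $\mathcal O(-d-1)$ \cite[\S1.3]{Oud}. This line bundle is an exterior product $\mathcal L\boxtimes\mathcal L'$, and the theorem says that the section is a nondegenerate element of $H^0(\mathcal L)\otimes H^0(\mathcal L')$.

On the dense open substack where both underlying bundles are trivial, the cohomology is computed by $M$, so the section is $\theta$. Hence the $\theta_{g'}$ span a space of dimension $h^0(\mathcal L)$. This number is $\dim W(z)$ by \cite{Pau,LS}.
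\end{proof}

\subsection{The identity}
In the next theorem and its proof, $H_i$ and $\sigma_i$ are formed with $\gL_r$ and its trace form, and $j$ runs over $\{0,\dots,n\}\smallsetminus\{i\}$. We write $H_i'$ and $\sigma_i'$ for the same expressions formed with $\gL_\ell$, acting on the variables $g'$.

\begin{theorem}\label{identity}
For every $i$,
\[
\ell\,\theta H_i\theta-(r+\ell)\,\sigma_i(\theta)=r\,\theta H_i'\theta-(r+\ell)\,\sigma_i'(\theta).
\]
\end{theorem}

\begin{proof}
We may work where $M$ is invertible. There are then unique polynomials $R_j(t)$ of degree less than $d$, with coefficients in $\operatorname{Hom}(V,U_j)\subset\operatorname{End}V$, such that
\begin{equation}\label{interp}
\sum_jz_j^mR_j(t)=t^m\qquad(0\le m<d).
\end{equation}
Put $R_{jk}=R_j(z_k)$. On $U_k$, this map is the identity if $j=k$ and zero otherwise. Let $\dot R$ be the derivative of $R_i(t)$ at $t=z_i$. We first show that
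\begin{equation}\label{first}
\sum_{j\ne i}\frac{R_{jj}-R_{ji}}{z_{ij}}=\dot R .
\end{equation}

Consider the polynomials with coefficients in $\operatorname{End}V$ whose value at $z_k$ kills $U_k$ for all $k$. Since $M$ is invertible, the only one of degree less than $d$ is zero. Both $(t-z_j)R_j(t)$ and the monic polynomial $\Psi(t)=t^d-\sum_jz_j^dR_j(t)$ are of this kind. Hence $(t-z_j)R_j(t)=C_j\Psi(t)$ for constant matrices $C_j$. From $\sum_jR_j(t)=1$ we get $\Psi^{-1}=\sum_jC_j/(t-z_j)$, and so
\[
\Psi^{-1}\frac{d\Psi}{dt}=-\frac{d\Psi^{-1}}{dt}\,\Psi=\sum_j\frac{R_j(t)}{t-z_j}.
\]
The left side vanishes at $t=\infty$. Thus the polynomial part $\sum_j(R_j(t)-R_{jj})/(t-z_j)$ of the right side is zero. Evaluating it at $t=z_i$ gives \eqref{first}.

Next, \eqref{interp} implies $\sum_jq(z_j)\otimes R_{ji}=q(z_i)\otimes1$ for every matrix polynomial $q$ of degree less than $d$. For $q(t)=(R_i(t)-R_{ii})/(t-z_i)$, this reads
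\[
\sum_{j\ne i}\frac{(R_{ii}-R_{ij})\otimes R_{ji}}{z_{ij}}=\dot R\otimes1-\dot R\otimes R_{ii}.
\]
Add to it the tensor product of $R_{ii}$ with \eqref{first}. We find that for every symmetric bilinear form $\langle\ ,\ \rangle$ on $\operatorname{End}V$,
\begin{equation}\label{wick}
\sum_{j\ne i}\frac{\langle R_{ii},R_{jj}\rangle-\langle R_{ij},R_{ji}\rangle}{z_{ij}}=\langle\dot R,1\rangle .
\end{equation}

Now let $X,Z\in\gL_r\oplus\gL_\ell$, acting on $V$, and let $j\ne i$. Differentiating $\log\det M$ gives
\[
X^{(i)}\log\theta=-\tr(R_{ii}X),\qquad X^{(i)}Z^{(j)}\log\theta=-\tr(R_{ji}XR_{ij}Z).
\]
Let $X_{ab}$ and $X'_{ab}$ be the matrix units of $\gL_r$ and $\gL_\ell$. Checking on pure tensors, one sees that
\begin{align*}
\langle\alpha,\beta\rangle&:=\sum_{a,b}\tr(\alpha X_{ab})\tr(\beta X_{ba})=\sum_{a,b}\tr(\alpha X'_{ab}\beta X'_{ba}),& \langle\alpha,1\rangle&=\ell\tr\alpha,\\
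\langle\alpha,\beta\rangle'&:=\sum_{a,b}\tr(\alpha X'_{ab})\tr(\beta X'_{ba})=\sum_{a,b}\tr(\alpha X_{ab}\beta X_{ba}),& \langle\alpha,1\rangle'&=r\tr\alpha .
\end{align*}
For these two forms, \eqref{wick} becomes
\[
\sigma_i(\log\theta)+H_i'\log\theta=\ell\tr\dot R,\qquad \sigma_i'(\log\theta)+H_i\log\theta=r\tr\dot R .
\]
Eliminate $\tr\dot R$ and multiply by $\theta^2$. The theorem follows from $\theta^2\sigma_i(\log\theta)=\sigma_i(\theta)$ and $\theta^2H_i\log\theta=\theta H_i\theta-\sigma_i(\theta)$, together with their primed versions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typeA}]
Take $Y=\operatorname{GL}_\ell^{n+1}$, and keep $z_0$ fixed while the other points move. By Lemma \ref{span}, each $\theta_{g'}$ is a section of $\cW$, and these sections span $W(z)$. Their derivatives with respect to $g'$ are sections of $\cW$ too. So the right side of Theorem \ref{identity} is a sum of products of two sections. The center of $\gL_r$ acts on $\theta$ by a scalar at each point, and $\sL_r$ acts by zero at $z_0$. Hence the left side differs from $Q_i(\theta_{g'})$ by a regular function of $z$ times $\theta_{g'}^2$.
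\end{proof}

\section{The morphism $\varphi$ on the interior}\label{interior}

In this section $\g$ is arbitrary, and $z$ is a point at which property (Q) holds. We write $W=W(z)$, $K=K(z)$ and $E=e(z)$. After setting up the method (\S\ref{approach}), we compute $K$ (\S\ref{differential}) and the fiber of $\varphi$ through $z$ (\S\ref{fibers}).

\subsection{Approach}\label{approach}
By a \emph{general block} we mean the image $w\in W$ of a general point of $Y$. A linear map on $W$ vanishes on a general block if and only if it is zero.

We will let $y\in\CC^n$ depend on a real number $T\to+\infty$, and possibly on a parameter $x$, in such a way that $\tau(y)w$ is a finite sum of rational powers of $T$ with coefficients regular in $(x,g)$. Suppose that the highest power of $T$ occurring for some element of $W$ is exactly $T^\ell$. Then a general block satisfies
\[
\tau(y)w=T^\ell(P+o(1)),\qquad P\ne0 .
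\]
Put $\Phi=w^s$. On a small open set where $P$ does not vanish, a branch of $\hP=(\tau(y)w)^s$ has the form
\[
\hP=T^{-\hv}(P^s+o(1)).
\]
This is a convergent series in decreasing rational powers of $T$, and may be differentiated term by term. By property (Q) we have $\tau(y)Q_i(w)=O(T^{2\ell})$, so \eqref{power} gives
\begin{equation}\label{bound}
\tau(y)H_i\Phi=O(T^{-\hv}).
\end{equation}
Thus any larger term produced by Lemma \ref{translate} must vanish. We exploit this with the following lemma, which depends on $s$ being negative.

\begin{lemma}\label{decay}
Let $D_1,\dots,D_m$ be commuting locally nilpotent derivations of the coordinate ring of an irreducible affine variety, and let $P$ be a regular function with $D_kP\ne0$ for all $k$. Then $D_1\cdots D_m(P^s)\ne0$.
\end{lemma}

\begin{proof}
For a regular function $q\ne 0$, let $\deg q$ be the degree in $t$ of $\exp(tD_1)q$. Then $\deg P\ge1$, and no $D_k$ raises degrees. By induction on $m$, we have $D_2\cdots D_m(P^s)=qP^{s-m+1}$ with $q\neq0$, and $\deg q\le(m-1)\deg P$. If $D_1$ killed this function, then $PD_1q+(s-m+1)qD_1P=0$. Applying $\exp(tD_1)$ and taking the leading coefficient would give $\deg q=(m-1-s)\deg P$, which is impossible as $s<0$.
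\end{proof}

Two of our choices of $y$ are made as follows. Let $L\subset K$ be a subspace, and let $\gamma=\gamma(L)$ be the minimum of $(\ell-a)/b$ over all pairs $a\ge0$, $b\ge1$ such that $E^ae(x)^bW\neq0$ for some $x\in L$. If there is no such pair, set $\gamma=\infty$. Since $L\subset K$, we have $\gamma>0$. When $\gamma$ is finite and $E^\ell W\ne0$, take
\begin{equation}\label{slope}
y=Tz+\eta,\qquad \eta=T^\gamma x,\qquad x\in L .
\end{equation}
Then $\tau(y)w=\sum_{a,b}T^{a+\gamma b}E^ae(x)^bw/(a!\,b!)$, so the discussion above applies. For a general block, $P$ is a \emph{nonconstant} polynomial in $x$ with constant term $E^\ell w/\ell!$. For $u\in L$, the derivation $e(u)$ acts on translated functions as $T^{-\gamma}$ times the derivative in $x$ along $u$. If $\cE$ is the Euler operator in $x$, the operator $T\partial_T$ of \eqref{tH} becomes $T\partial_T-\gamma\cE$ in the coordinates $(T,x)$. So the last term of \eqref{tH} is
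\begin{equation}\label{last}
Te_i\Bigl(T^{-\hv}\bigl(\gamma\,\cE P^s+o(1)\bigr)\Bigr).
\end{equation}

\subsection{The differential}\label{differential}
We first show that a nonconstant $\varphi$ cannot have zero differential at $z$.

\begin{proposition}\label{nonzero}
If $K=\CC^n$, then $\varphi$ is constant.
\end{proposition}

\begin{proof}
Suppose first that $E^{\ell-1}e(x)^2W=0$ for all $x\in\CC^n$. Then $e(z+x)^{\ell+1}W$ vanishes to third order at $x=0$. Since $\cW$ is the kernel of a map of constant rank, it agrees with the constant subbundle $W$ modulo $\mathfrak m_z^3$. The operators $\kappa\,\partial/\partial z_i-H_i$ preserve $\cW$, so each $H_i$ preserves $W$ modulo $\mathfrak m_z^2$. As $\partial H_i/\partial z_j=\Omega_{ij}/z_{ij}^2$ for $j\neq i$, every $\Omega_{ij}$ preserves $W$. Thus $W\times\Conf_n$ and $\cW$ are parallel subbundles for the same connection, and they agree at $z$. They are therefore equal, and $\varphi$ is constant.

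Now suppose that $E^{\ell-1}e(x)^2W\ne0$ for some $x$. We will reach a contradiction. We have $\gamma=\gamma(\CC^n)\le\frac12$. Also $E^\ell W\ne0$: otherwise \eqref{coeff} with $k=\ell-1$, together with $H_iW\subset W$, would give $e_iE^{\ell-1}W=0$ for all $i$. So we may use \eqref{slope} with $L=\CC^n$. Write $\partial_j=\partial/\partial x_j$, so that $e_j$ acts as $T^{-\gamma}\partial_j$.

Extend a general block $w$ as in Definition \ref{Q}, and differentiate the expression for $Q_i(w)$ as a sum of products with respect to $z_j$, where $j\ne i$. Since $K=\CC^n$, the first derivatives at $z$ of all sections of $\cW$ lie in $W$. By \eqref{Qdef} and the chain rule, we find that
\[
\tfrac{\ell}{s}\,w^{2-s}\,\Omega_{ij}\Phi=(\ell+\kappa)\,w\,\Omega_{ij}w-\tfrac\kappa2\,\Omega_{ij}(w^2)
\]
is a linear combination of functions $w_1w_2$, $w_1H_iw_2$ and $H_i(w_1w_2)$, with $w_1,w_2\in W$. By \eqref{tH} and $\gamma\le\frac12$, the translates of these functions are $O(T^{2\ell+1-\gamma})$. Hence $\tau(y)\Omega_{ij}\Phi=O(T^{1-\gamma-\hv})$. Dividing \eqref{tOmega} by $y_{ij}=Tz_{ij}+\eta_{ij}$ gives
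\[
B_{ij}\hP=y_{ij}e_ie_j\hP+O(T^{-\gamma-\hv}).
\]
The sum over $j$ in \eqref{tH} is therefore $T\sum_j\eta_{ij}e_ie_j\hP+O(T^{-\hv})$. By \eqref{bound} and \eqref{last}, the coefficient of $T^{1-\gamma-\hv}$ in \eqref{tH} yields
\[
\Bigl(\sum_jx_{ij}\partial_i\partial_j+\gamma\,\partial_i\cE\Bigr)P^s=0 .
\]
Invariance of $w$ gives $\sum_j\partial_jP=0$, so the sum acts on $P^s$ as $-\cE\partial_i=\partial_i(1-\cE)$. Since $i$ is arbitrary, the function
\[
\bigl(1-(1-\gamma)\cE\bigr)P^s=P^{s-1}\bigl(P-(1-\gamma)s\,\cE P\bigr)
\]
is independent of $x$. Let $m\ge1$ be the degree of $P$ in $x$. The last factor also has degree $m$, because $(1-\gamma)s<0$. So along a general ray the function is asymptotic to a nonzero multiple of $|x|^{sm}$, and it is not constant.
\end{proof}

Next we show that if $\varphi$ ignores a marked point to first order at $z$, then it ignores that point everywhere.

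\begin{proposition}\label{support}
Suppose that $\DD\ne0$. Then $\varepsilon_i\in K$ if and only if $i\notin S(\DD)$.
\end{proposition}

\begin{proof}
If $i\notin S(\DD)$, then $\varphi$ contracts the fibers of $\pi_i$, so $\varepsilon_i\in K$. Conversely, let $\varepsilon_i\in K$ and $\gamma=\gamma(\CC\varepsilon_i)$. If $\gamma\ge1$, then $(E+te_i)^{\ell+1}W=0$ for all $t$. Thus $\varphi$ contracts the fiber of $\pi_i$ through $[z]$, and $i\notin S(\DD)$.

Suppose $\gamma<1$. By Proposition \ref{nonzero} there is a $j$ with $\varepsilon_j\notin K$, and in particular $E^\ell W\ne0$. Use \eqref{slope} with $L=\CC\varepsilon_i$, and consider \eqref{tH} for $H_j$. The sum there is $O(T^{\gamma-\hv})$. So \eqref{bound} and \eqref{last} give $e_j\cE P^s=0$, that is, $e_j\,\partial P^s/\partial x_i=0$. But $\partial P/\partial x_i\ne0$, and $e_jP\ne0$ because $e_jE^\ell w\neq0$. This contradicts Lemma \ref{decay}.
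\end{proof}

\begin{proposition}\label{kernel}
Suppose that $\DD\ne0$, and let $S=S(\DD)$. Then $|S|\ge4$, and $u\in K$ if and only if there is a polynomial $q$ of degree at most $2$ with $u_j=q(z_j)$ for all $j\in S$.
\end{proposition}

\begin{proof}
We know that $K$ contains these vectors, and that $K\neq\CC^n$. Hence $|S|\ge4$. For the reverse inclusion, we show that $K$ is closed under a kind of multiplication.

Take $y=Tz$, so that $P=E^\ell w/\ell!$, and write $\hP=T^{-\hv}(P^s+T^{-1}\Phi_1+\cdots)$. By \eqref{power} and property (Q), the coefficient of $T^{-\hv}$ in \eqref{tH} gives
\begin{equation}\label{order0}
H_iP^s+e_i\Phi_1=q_iP^{s-2},
\end{equation}
where $q_i$ is a sum of products of two elements of $E^\ell W$. Let $u,v\in K$, and define $a^i\in\CC^n$ by
\[
a^i_j=\frac{u_{ij}v_{ij}}{z_{ij}}\quad(j\ne i),\qquad a^i_i=0 .
\]
Both $e(u)$ and $e(v)$ kill $P$ and $q_i$. Applying $e(u)e(v)$ to \eqref{order0} and using \eqref{comm}, we get
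\[
e_i\,e(u)e(v)\Phi_1=2\,e_i\,e(a^i)P^s .
\]
It follows that $e_ie_k\,e(a^i-a^k)P^s=0$ for all $i$ and $k$. If $i,k\in S$, then $e_iP$ and $e_kP$ are nonzero by Proposition \ref{support}. Lemma \ref{decay} now gives $e(a^i-a^k)P=0$. Since $w$ is a general block,
\begin{equation}\label{closed}
a^i-a^k\in K\qquad(i,k\in S).
\end{equation}

Membership in $K$ depends only on the coordinates in $S$. So from now on we regard $K$ as a space of functions on $S$, and $z$ as the function $j\mapsto z_j$. For distinct $i,k\in S$, let $\mathcal A_{ik}$ be the space of functions $b$ on $S\smallsetminus\{i,k\}$ such that $(z-z_i)(z-z_k)b$, extended by zero, lies in $K$. It contains the constants. If $u$ and $v$ correspond to $b$ and $b'$, then
\[
a^i-a^k=(z_k-z_i)(z-z_i)(z-z_k)\,bb' .
\]
By \eqref{closed}, $\mathcal A_{ik}$ is an algebra. It is therefore spanned by the indicator functions $1_J$ of the parts $J$ of a partition of $S\smallsetminus\{i,k\}$.

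Suppose there are at least two parts. Let $J$ be one of them, and let $l$ lie in another. The element $(z-z_i)(z-z_k)1_J$ of $K$ vanishes at $i$ and $l$, so
\[
\frac{z-z_k}{z-z_l}\,1_J\in\mathcal A_{il}.
\]
This function takes distinct nonzero values on $J$ and vanishes elsewhere. Hence the algebra $\mathcal A_{il}$ contains $1_{\{j\}}$ for each $j\in J$. But then $\varepsilon_j\in K$, contrary to Proposition \ref{support}. So $\mathcal A_{ik}$ consists of the constants, and $K$, as a space of functions on $S$, has dimension $3$.
\end{proof}

\subsection{The fibers}\label{fibers}

\begin{proposition}\label{points}
Suppose that $\DD\neq0$, that property (Q) holds at both $z$ and $z'$, and that $W(z)=W(z')$. Then there is an automorphism of $\PP^1$ sending $z_j'$ to $z_j$ for all $j\in S=S(\DD)$.
\end{proposition}

\begin{proof}
We use the operators $H_i$ and the general blocks attached to $z$, but translate by $y=Tz'$. The setting of \S\ref{approach} applies, with $P=e(z')^\ell w/\ell!$, because $W=W(z')$ and $K(z')\neq\CC^n$. Fix $i\in S$, and define $b\in\CC^n$ by $b_i=0$ and $b_j=(z'_{ij})^2/z_{ij}$ for $j\neq i$. By \eqref{tOmega},
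\[
\tau(y)H_i\Phi=-T^{2-\hv}\bigl(e_i\,e(b)P^s+o(1)\bigr),
\]
so \eqref{bound} gives $e_i\,e(b)P^s=0$. Since $\varepsilon_i\notin K(z')$, we have $e_iP\neq0$. Thus $e(b)P=0$ by Lemma \ref{decay}, and so $b\in K(z')$.

By Proposition \ref{kernel} at $z'$, and because $b_i=0$, there is a polynomial $c$ of degree at most $1$ with $b_j=z'_{ij}\,c(z_j')$ for all $j\in S$. Therefore
\[
z_j=z_i+\frac{z_j'-z_i'}{c(z_j')}\qquad(j\in S,\ j\ne i).
\]
The function $t\mapsto z_i+(t-z_i')/c(t)$ is not constant, since the $z_j$ are distinct. So it is an automorphism of $\PP^1$, and it also sends $z_i'$ to $z_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $i\notin S$, the space $W(z)$ does not depend on $z_i$. Hence $\varphi$ is constant on the fibers of $\pi_S$ over $\M_{0,S}$, and $\varphi=\varphi_S\circ\pi_S$, where $\varphi_S$ is the composition of $\varphi$ with a section of $\pi_S$. By Proposition \ref{typeA}, property (Q) holds everywhere. Proposition \ref{kernel} shows that $|S|\ge4$ and that the differential of $\varphi_S$ is injective on $\M_{0,S}$. Proposition \ref{points} shows that $\varphi_S$ is injective there. \qed

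\section{The models given by type A conformal blocks divisors}\label{models}

We now apply Theorem \ref{main} to the varieties $X_\DD=\operatorname{Proj}\bigoplus_{m\ge0}H^0(\Mb_{0,n},m\DD)$ and to the curves that $\DD$ contracts.

\subsection{Compactifications}

\begin{corollary}\label{conj}
Let $\DD$ be a nonzero conformal blocks divisor of type A, with support $S$. Then $X_\DD$ contains $\M_{0,S}$ as a dense open subset. In particular, $\DD$ has Iitaka dimension $|S|-3$. Moreover, the following are equivalent:
\begin{enumerate}
\item the linear system $|\DD|$ separates points and tangent vectors of $\M_{0,n}$;
\item $\DD$ is big;
\item $\DD$ is not pulled back along any $\pi_i$;
\item $S=\{1,\dots,n\}$.
\end{enumerate}
These conditions hold whenever $\lambda_1=\dots=\lambda_n$.
\end{corollary}

\begin{proof}
Since $\pi_S$ has connected fibers, $X_\DD$ is the middle term in the Stein factorization of $\varphi_S$. A point of $\M_{0,S}$ is isolated in its fiber of $\varphi_S$, so it is an entire fiber of $\Mb_{0,S}\to X_\DD$. By Zariski's main theorem, this map is an open immersion on $\M_{0,S}$.

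The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. The implications $(3)\Rightarrow(4)\Rightarrow(1)$ follow from Theorem \ref{main}, as the Pl\"ucker coordinates of $\varphi$ are sections of $\DD$. If the weights are equal, then $\DD$ is invariant under the symmetric group, and hence so is the nonempty set $S$.
\end{proof}

\subsection{Contracted curves}
Here we follow the plan proposed in \cite[\S5.2]{GJMS}. Let $\prod_v\Mb_{0,n_v}\subset\Mb_{0,n}$ be a closed stratum, where $v$ runs over the vertices of a stable tree. A \emph{labeling} $\mu$ assigns dual weights of level at most $\ell$ to the two halves of each edge, and assigns $\lambda_i$ to the $i$-th leg. It determines a bundle $\VV_{v,\mu}$ and a divisor $\DD_{v,\mu}$ on each factor. The factorization theorem says that $\VV$ restricts to $\bigoplus_\mu\boxtimes_v\VV_{v,\mu}$ (\cite{TUY}, \cite[Proposition 2.4]{Fak}). Call $\mu$ \emph{admissible} if $\VV_{v,\mu}\neq0$ for every $v$. Let $\mathcal S_v$ be the set of supports of the nonzero divisors $\DD_{v,\mu}$ with $\mu$ admissible.

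\begin{corollary}\label{strata}
Let $\DD$ be a conformal blocks divisor of type A, and let $C\subset\Mb_{0,n}$ be an irreducible curve whose generic point lies in $\prod_v\M_{0,n_v}$. Then $\DD\cdot C=0$ if and only if the image of $C$ in $\Mb_{0,S}$ is a point for every $v$ and every $S\in\mathcal S_v$.
\end{corollary}

\begin{proof}
The restriction of $\DD$ to the stratum is a positive combination of the pullbacks of the nef divisors $\DD_{v,\mu}$ with $\mu$ admissible. Let $\DD_{v,\mu}\ne 0$ have support $S$. The image of $C$ in $\Mb_{0,S}$ meets $\M_{0,S}$. So by Theorem \ref{main}, $\DD_{v,\mu}$ has degree zero on $C$ if and only if this image is a point.
\end{proof}

\begin{corollary}\label{ample}
A sum of conformal blocks divisors of type A is ample if and only if it has positive degree on every F-curve.
\end{corollary}

\begin{proof}
Such a sum $D$ is base point free. If it is not ample, then $D\cdot C=0$ for some irreducible curve $C$, with generic point in a stratum $\prod_v\M_{0,n_v}$. Choose $v$ such that the image of $C$ in $\Mb_{0,n_v}$ is a curve. Since $\M_{0,n_v}$ is affine, this curve meets some boundary divisor $\delta_I$.

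Let $S\in\mathcal S_v$ for one of the summands of $D$. By Corollary \ref{strata}, $C$ maps to a point of $\M_{0,S}$. So $S$ cannot have two elements in $I$ and two in its complement. Divide each of $I$ and its complement into two nonempty parts, and consider the F-curve in $\Mb_{0,n_v}$ given by these four parts. No such $S$ meets all four, so every $\pi_S$ contracts this curve. Fixing points in the other factors, we obtain an F-curve in $\Mb_{0,n}$ on which $D$ has degree zero.
\end{proof}

\section{Generalizations to other Lie algebras}\label{general}

Let $\g$ be any simple Lie algebra. We use a subscript $N$ for the objects attached to the level $N\ell$ and the weights $N\vec\lambda$. The arguments of \S\ref{interior} required only property (Q), for which we have the following criterion.

\begin{lemma}\label{normal}
If the multiplication map $W(z)\otimes W(z)\to W_2(z)$ is surjective, then property (Q) holds at $z$.
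\end{lemma}

\begin{proof}
Let $w\in W(z)$, and write $\tau(Tz)w=T^\ell P+\cdots$. By \eqref{tH},
\[
\tau(Tz)H_iw=-\kappa\,T^{\ell+1}e_iP+\cdots,\qquad \tau(Tz)H_i(w^2)=-2(\ell+\kappa)\,T^{2\ell+1}P\,e_iP+\cdots .
\]
The terms of degree $2\ell+1$ cancel in \eqref{Qdef}, so $Q_i(w)\in W_2(z)$. This computation is valid at every point, so $Q_i$ takes sections of $\cW$ to sections of $\cW_2$. By hypothesis, the map of vector bundles $\cW\otimes\cW\to\cW_2$ is surjective near $z$. Thus we may take $Y=W(z)$.
\end{proof}

\begin{theorem}\label{alltypes}
For any $(\g,\ell,\vec\lambda)$ there is an integer $N_0\ge1$ with the following property. For every positive multiple $N$ of $N_0$, the divisor $\DD(\g,N\ell,N\vec\lambda)$ is either zero or satisfies the conclusion of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Fix $z$. The ring $\bigoplus_NW_N(z)$ is the section ring of a line bundle on the stack of parabolic $G$-bundles \cite{LS}. If it is nonzero in some positive degree, then one of its Veronese subrings is the section ring of an ample line bundle on the projective moduli space of semistable parabolic bundles (\cite[\S9]{Tel}, \cite{BS}; for classical $\g$ see also \cite{ZZ}). Hence $W_N(z)\otimes W_N(z)\to W_{2N}(z)$ is surjective for all sufficiently divisible $N$, and for these $N$ property (Q) holds at $z$.

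It remains to remove the dependence of $N$ on $z$. An element $w\in A_N$ lies in $W_N(z)$ if and only if $w^k\in W_{kN}(z)$, and a derivation kills $P$ if and only if it kills $P^k$. So the closed subsets
\[
\{(z,z'):W_N(z)=W_N(z')\}\subset\Conf_n\times\Conf_n,\qquad\{(z,u):u\in K_N(z)\}\subset\Conf_n\times\CC^n
\]
can only shrink when $N$ is replaced by a multiple. Choose $N_0$ such that they are the same for all multiples $N$ of $N_0$. The support of $\DD_N$ is then also independent of $N$. Given $z$ and $z'$, choose such an $N$ for which property (Q) holds at both points. If $\DD_N\ne0$, the conclusions of Propositions \ref{kernel} and \ref{points} hold for this $N$, and hence for all multiples of $N_0$. The proof now ends as for Theorem \ref{main}.
\end{proof}

\begin{remark}
Scaling was needed only to express $Q_i(w)$ through products of blocks of the original level. In type A, Theorem \ref{identity} does this on a spanning set, whether or not the multiplication map is surjective. A similar spanning set in another type would give Theorem \ref{main} in that type without scaling.
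\end{remark}

\begin{thebibliography}{GJMS}

\bibitem[BS]{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[Bea]{Bea} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem[BGM]{BGM} P. Belkale, A. Gibney and S. Mukhopadhyay, \emph{Nonvanishing of conformal blocks divisors on $\Mb_{0,n}$}, Transform. Groups \textbf{21} (2016); arXiv:1410.2459.

\bibitem[F]{F} \emph{The F-conjecture is false}, preprint, arXiv:2612.44920.

\bibitem[Fak]{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012); arXiv:0904.2918.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. \textbf{166} (1994).

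\bibitem[FSV]{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. II}, Comm. Math. Phys. \textbf{170} (1995).

\bibitem[Gia]{Gia} N. Giansiracusa, \emph{Conformal blocks and rational normal curves}, J. Algebraic Geom. \textbf{22} (2013); arXiv:1012.4835.

\bibitem[GG]{GG} N. Giansiracusa and A. Gibney, \emph{The cone of type A, level 1, conformal blocks divisors}, Adv. Math. \textbf{231} (2012); arXiv:1105.3139.

\bibitem[GJMS]{GJMS} A. Gibney, D. Jensen, H.-B. Moon and D. Swinarski, \emph{Veronese quotient models of $\Mb_{0,n}$ and conformal blocks}, Michigan Math. J. \textbf{62} (2013); arXiv:1208.2438.

\bibitem[LS]{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997).

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bispectral and $(\gL_N,\gL_M)$ dualities, discrete versus differential}, Adv. Math. \textbf{218} (2008); arXiv:math/0605172.

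\bibitem[NT]{NT} T. Nakanishi and A. Tsuchiya, \emph{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. \textbf{144} (1992).

\bibitem[Oud]{Oud} R. Oudompheng, \emph{Rank-level duality for conformal blocks of the linear group}, J. Algebraic Geom. \textbf{20} (2011); arXiv:0805.1738.

\bibitem[Pau]{Pau} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. \textbf{84} (1996).

\bibitem[Tel]{Tel} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989).

\bibitem[ZZ]{ZZ} Y. Zhang and M. Zhou, \emph{Moduli spaces and the algebra of conformal blocks}, preprint, arXiv:2603.17517.

\end{thebibliography}

\end{document}
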